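\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_{\mathrm{m}}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gd{{\mathfrak d}}
\def\gf{{\mathfrak f}}
\def\gG{{\mathfrak g}}
\def\gp{{\mathfrak p}}
\def\gP{{\mathfrak P}}
\def\gr{{\mathfrak r}}
\def\sO{{\mathcal O}}
\def\tB{{\tilde B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}
\title{Periodic loci and ray class algebras, by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
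Borger and de Smit showed that the periodic loci of three $\Lambda$-curves, namely the
multiplicative group, the Chebyshev line and the Latt\`es line of an imaginary quadratic field,
recover the ray class algebras up to finite index, and exactly as pro-rings. We give a short
proof which treats the three curves at once. The multiplier at a fixed point shows that torsion
points of large order lie on regular divisors, and the Frobenius congruence then lets us
approximate any element of a ray class algebra by functions on the curve. We also show that the
periodic loci are flat when the only units are $\pm1$, and that they need not be flat otherwise.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be $\Q$ or an imaginary quadratic subfield of $\C$, let $A$ be its ring of integers, and
let $G_K$ be the Galois group over $K$ of its algebraic closure $\bar K\subset\C$. Ideals and
primes of $A$ are understood to be nonzero. A \emph{$\Lambda$-structure} on a flat $A$-scheme is
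a commuting family of $A$-endomorphisms $\psi_\gp$, one for each prime $\gp$, such that
$\psi_\gp$ reduces modulo $\gp$ to the $N(\gp)$-power Frobenius map. Composing them gives an
operator $\psi_\ga$ for each ideal $\ga$, and we abbreviate $\psi_{(\alpha)}$ to $\psi_\alpha$.

There are three \emph{contexts} to consider. Each consists of a field $K$, a product $\gr$ of
real places, and a $\Lambda$-scheme $X$ over $A$:
\begin{enumerate}
\item $K=\Q$, $\gr=\infty$, and $X=\Gm=\Spec\Z[x^{\pm1}]$, with $\psi_n(x)=x^n$;
\item $K=\Q$, $\gr=(1)$, and $X=\Spec\Z[y]$, where $y=x+x^{-1}$ and $\psi_n(y)=x^n+x^{-n}$;
\item $K$ is imaginary quadratic with Hilbert class field $H$, $\gr=(1)$, and $X=\P^1_{O_H}$,
with the Latt\`es $\Lambda$-structure recalled in~\ref{subsec:lattes}.
\end{enumerate}
Since $\gr$ is fixed, we will index by an ideal $\gf$ the objects that belong to the cycle
$\gf\gr$.

Write $\ga\sim_\gf\gb$ if the ideals $\ga$ and $\gb$ have the same greatest common divisor $\gd$
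with $\gf$, and $\ga\gd^{-1}$ and $\gb\gd^{-1}$ agree in the ray class group
$\Cl(\gf\gd^{-1}\gr)$. The equivalence classes form the ray class monoid $\DR(\gf)$ of Deligne
and Ribet~\cite{DR}. The \emph{periodic locus} $X(\gf)$ is the largest closed subscheme of $X$ on
which $\psi_\ga=\psi_\gb$ whenever $\ga\sim_\gf\gb$. Dividing its structure sheaf by the
$A$-torsion gives its \emph{flat part} $Z(\gf)$, and we put $B(\gf)=\sO(Z(\gf))$.

Now take a finite \'etale $K$-algebra with commuting endomorphisms $\psi_\gp$. A
\emph{$\Lambda$-order} in it is a finite sub-$A$-algebra on which they define a
$\Lambda$-structure. Two $\Lambda$-orders generate a third, and all of them lie in the integral
closure of $A$; so there is a maximal one. For example, ideals act on $\DR(\gf)$ by
multiplication and $G_K$ acts on it through the Artin map to $\Cl(\gf\gr)$. Thus $\DR(\gf)$ is
the set of $\bar K$-points of such an algebra. Its maximal $\Lambda$-order is the \emph{ray class
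algebra} $R(\gf)$.

\begin{thm}\label{thm:main}
In each of the three contexts, the following hold, where $\gf$ runs over the ideals of $A$.
\begin{enumerate}
\item[(i)] $X(\gf)$ is finite over $A$. The ring $B(\gf)$ is reduced and has finite index in the
maximal $\Lambda$-order $\tB(\gf)$ of $K\otimes_AB(\gf)$.
\item[(ii)] The two morphisms
$$
\big(\sO(X(\gf))\big)_\gf\longrightarrow\big(B(\gf)\big)_\gf\longrightarrow\big(\tB(\gf)\big)_\gf
$$
are isomorphisms of pro-rings.
\item[(iii)] There is an isomorphism of $\Lambda$-rings $\tB(\gf)\cong R(\gf)$.
\end{enumerate}
Further, $X(\gf)=Z(\gf)$ unless $K$ is $\Q(i)$ or $\Q(\sqrt{-3})$.
\end{thm}

This is the main theorem of Borger and de Smit \cite[theorem 1.4]{BdS}, their positive answer to
the question (Q3) of that paper. In context (3) they prove it for the flat part
\cite[11.12]{BdS}. The flat part is really needed in (i), because $\sO(X(\gf))$ can have torsion;
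see~\ref{subsec:example}. In that context, the assertions about $X(\gf)$ itself go slightly
beyond what they prove.

The substance of the theorem is (ii). In~\cite{BdS}, the three contexts are handled one at a
time. The first rests on the maximality of $\Z[x]/(x^n-1)$, proved in~\cite{BdS08}, and the
second is deduced from it. For the third, Shimura's theorem provides elliptic curves $E$ with
complex multiplication over an open cover of the base. Lubin--Tate theory and a gluing argument
show that $\sO(E[\gf])$ is a maximal $\Lambda$-order, and group cohomology is used to compare its
invariants under $A^*$ with $B(\gf)$.

The proof below stays on $X$ and is the same in all three contexts. Fix a prime $\gp$, with
uniformizer $\pi$, and regard an element $c$ of $\tB(\gf)$ as a function on torsion points. The
points whose order is divisible by a large power of $\gp$ lie on a regular divisor
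(proposition~\ref{pro:regular}), so on those of highest order $c$ agrees with some
$b\in B(\gf)$. The Frobenius congruence carries the relation $c\equiv b\bmod\pi$ from them to all
the other points (lemma~\ref{lem:approx}). Then $(c-b)/\pi$ satisfies the Frobenius congruence
again, on a smaller set of points (lemma~\ref{lem:divide}), and we repeat.

We use no formal groups, no integral models of elliptic curves, no cohomology and no maximality
theorem. Nor do we need the classification of finite $\Lambda$-rings in part~1 of~\cite{BdS}.
Apart from the construction of the $\Lambda$-scheme in context (3), which is presupposed by the
statement, the inputs are Chebotarev's theorem and unique factorization in regular local rings.

Several ideas come from earlier work. The description of $\DR(\gf)$ by torsion points is that of
\cite[4.3, 11.3]{BdS}; compare \cite{CMR}\cite{Yalkinoglu}, and Uramoto's study~\cite{Uramoto} of
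the algebras $K\otimes_AR(\gf)$. The way we apply Chebotarev's theorem is taken from
\cite[section 2]{BdS08}. Proposition~\ref{pro:regular} takes the place of the Eisenstein
polynomials of Lubin and Tate~\cite{LT}, and the approximation is modeled on Coleman's power
series~\cite{Coleman} and the field of norms of Fontaine and Wintenberger~\cite{Wintenberger}.
Lemma~\ref{lem:divide} uses Joyal's $\delta$-operator~\cite{Joyal}, through the identity which
shows that Frobenius kills the $p$-torsion of a $\delta$-ring \cite[section 2]{BS}.

Parts (i)--(iii) are proved in sections \ref{sec:curves}--\ref{sec:congruences}, and the
flatness statement in section~\ref{sec:flat}. Section~\ref{sec:index} is a complement and is not
needed for the theorem.

\section{The three curves}
\label{sec:curves}

Call an element of $K^*$ \emph{admissible} if it is positive at the places dividing $\gr$. This
is a condition only in context (1). Let $U$ be the finite group of admissible units of $A$.

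\subsection{} \emph{The Latt\`es scheme.}
\label{subsec:lattes}
In context (3), $X$ is by definition the coarse moduli space of pairs $(E,z)$, where $E$ is an
elliptic curve with complex multiplication by $A$ and $z$ is a point of $E$. Gurney
\cite[4.3.10, 4.3.11, 4.3.16]{Gurney} shows that it is isomorphic to $\P^1_{O_H}$ and that the
maps $(E,z)\mapsto(\ga^{-1}\otimes_AE,1\otimes z)$ define a $\Lambda$-structure on it. The
components of $X\otimes_A\C$ are the curves $E/A^*$, one for each isomorphism class of complex
curves $E$. See also \cite[11.2]{BdS}. Since $H/K$ is unramified, $X$ is a smooth curve over $A$,
as it is in the other two contexts.

\subsection{} \emph{Complex points.}
For a fractional ideal $L$ and $z\in\C$, define $[L,z]\in X(\C)$ in the three contexts to be
$$
\exp(2\pi iz/\ell),\qquad 2\cos(2\pi z/\ell),\qquad\text{the class of }(\C/L,z),
$$
where in the first two $\ell$ is the positive generator of $L$. Every point of $X(\C)$ has this
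form. We have $[L,z]=[L',z']$ if and only if $L'=\lambda L$ and $z'\equiv\lambda z\bmod L'$ for
some admissible $\lambda$. The operators are given by
\begin{equation}\label{eq:psi}
\psi_\ga[L,z]=[\ga^{-1}L,z],\qquad\psi_\alpha[L,z]=[L,\alpha z]
\quad\text{for admissible }\alpha\in A.
\end{equation}
The map $z\mapsto[L,z]$ identifies a component of $X(\C)$ with the Riemann surface
$\C/(L\rtimes U)$. Its local degree at a point $z$ over $s=[L,z]$ is therefore
$$
e(s)=\#\{\varepsilon\in U:\varepsilon z\equiv z\bmod L\}.
$$
By~(\ref{eq:psi}), the local degree of $\psi_\ga$ at $s$ is $e(\psi_\ga s)/e(s)$.

Each $\psi_\ga$ is finite and flat of degree $N(\ga)$. In contexts (1) and (2), it is given by a
monic polynomial. In context (3), it is a map of projective lines over $O_H$, up to an
automorphism of $O_H$. So its degree is the same on every fiber, and can be read off
from~(\ref{eq:psi}).

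\begin{lemma}\label{lem:fix}
Let $\alpha\in A$ be admissible and not a unit, and let $\Fix(\alpha)\subseteq X$ be the
equalizer of $\psi_\alpha$ and the identity.
\begin{enumerate}
\item A point $s=[L,z]$ lies in $\Fix(\alpha)$ if and only if $(\alpha-\varepsilon)z\in L$ for
some $\varepsilon\in U$. The derivative of $\psi_\alpha$ at $s$ is then
$(\alpha/\varepsilon)^{e(s)}$.
\item $\Fix(\alpha)$ is reduced, and it is finite and flat over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The first statement follows from~(\ref{eq:psi}). For the second, we have
$\psi_\alpha[L,z+\zeta]=[L,z+\varepsilon^{-1}\alpha\zeta]$, and a local coordinate at $s$
vanishes to order $e(s)$ as a function of $\zeta$.

(2): In contexts (1) and (2), $\Fix(\alpha)$ is defined by a monic polynomial. In context (3),
$\psi_\alpha$ preserves each component of $X(\C)$ and so is a map over $O_H$. Having degree
greater than $1$, it is not the identity on any fiber. Thus $\Fix(\alpha)$ is locally defined by
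one equation which vanishes on no fiber of $\P^1_{O_H}$, and so it is finite and flat. Finally,
$|\alpha|>1$, so the derivative in (1) is never $1$. Hence $\Fix(\alpha)$ is generically reduced,
and being flat, it is reduced.
\end{proof}

\section{Periodic loci}

A \emph{torsion point} is a point $s=[L,z]$ with $z\in K$. Its \emph{order} is the ideal
$\Ann(s)=\{a\in A:az\in L\}$, and $e(s)$ is the number of $\varepsilon\in U$ with
$\varepsilon\equiv1\bmod\Ann(s)$. Let $S(\gf)$ be the set of torsion points of order dividing
$\gf$. By~(\ref{eq:psi}), we have
\begin{equation}\label{eq:preimage}
\psi_\ga^{-1}(S(\gf))=S(\ga\gf),\qquad\psi_\ga(S(\ga\gf))=S(\gf).
\end{equation}

\begin{proposition}\label{pro:points}
The map $\ga\mapsto\psi_\ga[\gf,1]$ induces a bijection $\DR(\gf)\to S(\gf)$, and we have
$X(\gf)(\C)=S(\gf)$.
\end{proposition}
\begin{proof}
Given $[L,z]\in S(\gf)$, we can make $z$ admissible by adding an element of $L$, and then scale
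so that $z=1$. Then $\gf\subseteq L$, and so $L=\ga^{-1}\gf$ for an ideal $\ga$. Thus the map is
surjective.

The ideals $\ga$ and $\gb$ have the same image if and only if $\ga=\lambda\gb$ for an admissible
$\lambda\in1+\gf\gb^{-1}$. Let us examine the last condition at a prime $\gp$, with
$n=\ord_\gp\gf$ and $m=\ord_\gp\gb$. It reads $\ord_\gp(\lambda-1)\geq n-m$. For $m<n$, this says
that $\ord_\gp\ga=m$ and $\lambda\equiv1\bmod\gp^{n-m}$. For $m\geq n$, it is equivalent to
$\ord_\gp\lambda\geq n-m$, and so to $\ord_\gp\ga\geq n$. Taken over all $\gp$, these are the
conditions defining $\ga\sim_\gf\gb$. This proves the bijection. It carries multiplication by
$\ga$ to $\psi_\ga$, and so $S(\gf)\subseteq X(\gf)(\C)$.

Conversely, let $[L,z]\in X(\gf)(\C)$. An admissible nonunit $\alpha\in1+\gf$ satisfies
$(\alpha)\sim_\gf(1)$, and so $z\in K$ by lemma~\ref{lem:fix}. Choose an admissible $\beta\in A$
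with $\beta z\in L$. Since $\gf\sim_\gf\beta\gf$, we have
$[\gf^{-1}L,z]=[\gf^{-1}L,\beta z]=[\gf^{-1}L,0]$, and hence $\gf z\subseteq L$.
\end{proof}

\subsection{} \emph{Proof of (i) and of the first isomorphism in (ii).}
\label{subsec:sandwich}
Choose an admissible nonunit $\alpha\in1+\gf$, so that $X(\gf)\subseteq\Fix(\alpha)$. By
lemma~\ref{lem:fix}, $X(\gf)$ is finite over $A$ with reduced generic fiber. Therefore $Z(\gf)$
is the closure of $S(\gf)$, with its reduced structure. It is stable under the $\psi_\gp$, which
are Frobenius lifts on it because they are on $X$. So $B(\gf)$ is a $\Lambda$-order of full rank
in $K\otimes_AB(\gf)$, and (i) follows.

Put $\gf'=\prod_{\varepsilon\in U}(\alpha-\varepsilon)A$, a multiple of $\gf$. The scheme
$\Fix(\alpha)$ is reduced and flat, and its complex points lie in $S(\gf')$. Hence
\begin{equation}\label{eq:sandwich}
Z(\gf)\subseteq X(\gf)\subseteq\Fix(\alpha)\subseteq Z(\gf').
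\end{equation}
So the two systems of closed subschemes $X(\gf)$ and $Z(\gf)$ are cofinal in each other, and they
define the same pro-ring. \qed

\subsection{} \emph{Proof of (iii).}
It is enough to show that the bijection of proposition~\ref{pro:points} is $G_K$-equivariant. Let
$K'/K$ be a finite Galois extension which contains the ray class field of conductor $\gf\gr$ and
over which the points of $S(\gf)$ are defined. They are integral points, because $Z(\gf)$ is
finite. Let $\sigma\in G_K$. By Chebotarev's theorem, $\sigma|_{K'}$ is the Frobenius element of
an unramified prime $\gP$, lying over some $\gp\nmid\gf$, modulo which the points of $S(\gf)$
remain distinct. For $s\in S(\gf)$, the points $\sigma s$ and $\psi_\gp s$ agree modulo $\gP$, so
they are equal. But the Artin map sends $\sigma$ to the class of $\gp$. \qed

\section{Points of large order}
\label{sec:large}

\subsection{} \emph{Notation.}
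Fix a prime $\gp$ and an ideal $\gG$ prime to $\gp$. Let $A_\gp$ be the localization of $A$ at
$\gp$, let $\pi$ be a uniformizer, and let $\bar A_\gp$ be the integral closure of $A_\gp$ in
$\bar K$. Write $q=N(\gp)$ and $\psi=\psi_\gp$. For $n\geq0$, put
\begin{align*}
S_n&=S(\gG\gp^n)\\
T_n&=S_n\smallsetminus S_{n-1},\text{ with }T_0=S_0\\
B_n&=A_\gp\otimes_AB(\gG\gp^n)\\
R_n&=A_\gp\otimes_A\tB(\gG\gp^n)\\
M_n&=\text{the ring of $G_K$-equivariant functions }S_n\to\bar A_\gp.
\end{align*}
Then $B_n\subseteq R_n\subseteq M_n$ are finite $A_\gp$-modules of the same rank, and $\psi$ acts
on them by $\psi(c)(s)=c(\psi s)$. Restriction to $S_m$, for $m\leq n$, maps $B_n$ onto $B_m$. It
maps $R_n$ into $R_m$, because the image of a $\Lambda$-order is a $\Lambda$-order.

Choose $h\geq1$ such that $\gp^h=(\alpha)$ with $\alpha$ admissible and $\alpha\equiv1\bmod\gG$.
Choose $n_0\geq1$ such that no element of $U$ other than $1$ is congruent to $1$ modulo
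$\gp^{n_0}$. For $n\geq n_0$, the order of any $t\in T_n$ is divisible by $\gp^n$, and so
$e(t)=1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $B_0$ is \'etale over $A_\gp$.
\item Every point of $S_n$ has the form $\psi^jt$, with $t\in T_n$ and $j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): On $B_0$, the map $\psi^h=\psi_\alpha$ is the identity. So the Frobenius map of
$B_0/\pi B_0$ is injective, and this ring is reduced.

(2): It is enough to show that each point of $T_m$ has a preimage in $T_{m+1}$. For $m\geq1$,
this follows from~(\ref{eq:preimage}). A point $[L,z]$ of $T_0$ has the preimages $[\gp L,z]$ and
$[\gp L,z+l]$ in $S_1$, where $l\in L\smallsetminus\gp L$. They cannot both lie in $S_0$, since
$\gG l\not\subseteq\gp L$.
\end{proof}

\begin{proposition}\label{pro:regular}
For $n\geq n_0$, the reduced closure $W_n$ of $T_n$ in $X\otimes_AA_\gp$ is regular. In
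particular, every element of $M_n$ agrees on $T_n$ with an element of $B_n$.
\end{proposition}
\begin{proof}
Let $x$ be a closed point of $W_n$, and put $D=\sO_{X,x}$. This is a regular local ring of
dimension $2$, and hence has unique factorization. Let $P\in D$ be an equation for $W_n$. Being a
Frobenius lift, $\psi$ fixes $x$, and so it acts on $D$. Since $\psi^n$ maps $W_n$ into $Z(\gG)$,
the point $x$ also lies on $Z(\gG)$. Let $u\in D$ be an equation for $Z(\gG)$. By
lemma~\ref{lem:basic}, the ring $V=D/(u)$ is a discrete valuation ring with uniformizer $\pi$.
Let $v$ be its valuation. We will show that the image of $P$ in $V$ has $v(P)=1$. Then $(P,u)$ is
the maximal ideal $(\pi,u)$ of $D$, and so $D/(P)$ is regular, with uniformizer $u$.

The points $s\in S_0$ that lie on $\Spec V$ are conjugate under $G_K$. Since each $S(\gf)$ is
$G_K$-stable, they have the same order, and hence the same value $e=e(s)$. Since $\psi$ preserves
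$Z(\gG)$, the quotient $F=\psi(u)/u$ lies in $D$.

Let us first find the divisor of $\psi^m(u)$ on $\Spec D$. It does not involve $\pi$, because
$\psi^m(u)\equiv u^{q^m}\bmod\pi$. By~(\ref{eq:preimage}), its complex points are the $t\in S_m$
that lie on $\Spec D$. The multiplicity at $t$ is the local degree of $\psi^m$ at $t$, which is
$e/e(t)$. This number does not depend on $m$, and it equals $e$ when $t\in T_n$. Therefore
\begin{equation}\label{eq:power}
\psi^{n-1}(F)=\psi^n(u)/\psi^{n-1}(u)=\text{unit}\cdot P^e.
\end{equation}

Now $\psi$ acts on $V$ and fixes $\pi$, so all the $\psi^i(F)$ have the same valuation $v(F)$.
The value at $s$ of the product
$$
F\cdot\psi(F)\cdots\psi^{h-1}(F)=\psi_\alpha(u)/u
$$
is the derivative of $\psi_\alpha$ at $s$. By lemma~\ref{lem:fix}, with $\varepsilon=1$, this is
$\alpha^e$. Hence $h\,v(F)=v(\alpha^e)=he$, and so $v(F)=e$. By~(\ref{eq:power}), we have
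$v(P)=1$.

For the last statement, $\sO(W_n)$ is integrally closed, and so it is the ring of all equivariant
functions $T_n\to\bar A_\gp$. It is also a quotient of $B_n$.
\end{proof}

\section{Frobenius congruences}
\label{sec:congruences}

We keep the notation of section~\ref{sec:large}. Let us say that a function $c\in M_m$ is
\emph{Frobenius on $S_n$}, where $n\leq m$, if
$$
c(\psi s)\equiv c(s)^q\bmod\pi\bar A_\gp\quad\text{for all }s\in S_n.
$$
Every element of $R_n$ is Frobenius on $S_n$.

\begin{lemma}\label{lem:approx}
If $n\geq n_0$ and $c\in M_n$ is Frobenius on $S_n$, then $c\in B_n+\pi M_n$.
\end{lemma}
\begin{proof}
By proposition~\ref{pro:regular}, some $b\in B_n$ agrees with $c$ on $T_n$. Since $b$ and $c$ are
both Frobenius, the congruence $b(s)\equiv c(s)\bmod\pi$ implies
$b(\psi s)\equiv c(\psi s)\bmod\pi$. By lemma~\ref{lem:basic}(2), it then holds for all
$s\in S_n$.
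\end{proof}

\begin{lemma}\label{lem:divide}
Let $n,k\geq0$. If $c\in M_{n+k}$ and $\pi^kc\in R_{n+k}$, then $c$ is Frobenius on $S_n$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear. For $k\geq1$, put
$c'=\psi(c)-\pi^{k(q-1)}c^q\in M_{n+k}$. Then we have
$$
\pi^{k-1}c'=\frac{\psi(\pi^kc)-(\pi^kc)^q}{\pi}\in R_{n+k}.
$$
By induction, $c'$ is Frobenius on $S_{n+1}$. Since $c'\equiv\psi(c)\bmod\pi$, this says that
$c(\psi^2t)\equiv c(\psi t)^q$ for all $t\in S_{n+1}$. But $\psi(S_{n+1})=S_n$.
\end{proof}

\begin{proposition}\label{pro:approx}
For $n\geq n_0$ and $k\geq0$, restriction to $S_n$ maps $R_{n+k(k-1)/2}$ into $B_n+\pi^kM_n$.
\end{proposition}
\begin{proof}
This is clear for $k=0$. Assume it holds for $k$ and all $n\geq n_0$, and let
$c\in R_{n+k(k+1)/2}$. Applying the assumption with $n+k$ in place of $n$, we can write
$$
c|_{S_{n+k}}=b+\pi^kc_1,\qquad b\in B_{n+k},\quad c_1\in M_{n+k}.
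$$
Then $\pi^kc_1\in R_{n+k}$. By lemma~\ref{lem:divide}, $c_1$ is Frobenius on $S_n$. By
lemma~\ref{lem:approx}, its restriction lies in $B_n+\pi M_n$. Hence that of $c$ lies in
$B_n+\pi^{k+1}M_n$.
\end{proof}

\subsection{} \emph{Proof of the second isomorphism in (ii).}
The maps $B(\gf)\to\tB(\gf)$ are injective. So given $\gf$, we need only find a multiple $\gf'$
such that restriction maps $\tB(\gf')$ into $B(\gf)$. Let $\gp$ be one of the finitely many
primes in the support of $\tB(\gf)/B(\gf)$, and write $\gf=\gG\gp^m$ with $\gp\nmid\gG$. Choose
$k$ such that $\pi^kM_m\subseteq B_m$, and put $n=\max(m,n_0)+k(k-1)/2$. By
proposition~\ref{pro:approx}, restriction maps $R_n$ into $B_m+\pi^kM_m=B_m$. Thus the image of
$\tB(\gG\gp^n)$ in $\tB(\gf)/B(\gf)$ vanishes at $\gp$. We can therefore take $\gf'$ to be any
common multiple of $\gf$ and these finitely many ideals $\gG\gp^n$. \qed

\section{Flatness}
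\label{sec:flat}

The following proposition is the last assertion of theorem~\ref{thm:main}. For context (2), it is
proved by a calculation with Chebyshev polynomials in \cite[10.3]{BdS}.

\begin{proposition}
If $U\subseteq\{\pm1\}$, then $X(\gf)=Z(\gf)$.
\end{proposition}
\begin{proof}
Let $x$ be a closed point of $X(\gf)$, lying over $\gp$. Say that a torsion point \emph{passes
through} $x$ if $x$ is in its closure. By~(\ref{eq:sandwich}), there is such a point. If it has
order $\gG\gp^m$, with $\gp\nmid\gG$, then its image under $\psi_\gp^m$ has order $\gG$ and also
passes through $x$. By lemma~\ref{lem:basic}(1), any two points of order prime to $\gp$ which
pass through $x$ are conjugate. So $\gG$ depends only on $x$.

It is enough to find a flat closed subscheme which contains $X(\gf)$, which is reduced near $x$,
and whose complex points through $x$ lie in $S(\gf)$. If $\gf=(1)$, we can take $\Fix(\beta)$ for
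an admissible $\beta\in\gG\gp$, because each $\beta-\varepsilon$ is prime to $\gG\gp$. Thus
$X((1))=Z((1))$.

In general, $\ga\sim_{(1)}\gb$ implies $\ga\gf\sim_\gf\gb\gf$, and so $X(\gf)$ is contained in
the flat divisor $Y=\psi_\gf^{-1}(Z((1)))$. The complex points of $Y$ are the $t\in S(\gf)$, with
multiplicities $\#U/e(t)$. In particular, $\gG$ divides $\gf$. Put $r=\ord_\gp\gf$. If every
element of $U$ is congruent to $1$ modulo $\gG\gp^r$, then the points of $Y$ through $x$ have
multiplicity $1$, and we can take $Y$.

Otherwise $U=\{\pm1\}$ and $2\notin\gG\gp^r$. Choose a nonzero nonunit $\beta\in1+\gf$ with
$\ord_\gp(\beta-1)=r$. Then neither $\beta-1$ nor $\beta+1$ lies in $\gG\gp^{r+1}$. So the points
of $\Fix(\beta)$ through $x$ have order dividing $\gG\gp^r$, and we can take $\Fix(\beta)$.
\end{proof}

\subsection{} \emph{Example.}
\label{subsec:example}
Let $K=\Q(i)$ and $\gp=(1+i)$. We claim that $X(\gp^2)$ is not flat. For $j\leq3$, the group
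$\Cl(\gp^j)$ is trivial, and so the class of $\ga$ in $\DR(\gp^j)$ is determined by
$\min(\ord_\gp\ga,j)$. Thus $Z(\gp^j)$ has rank $j+1$. The fiber of $Z(\gp^3)$ over $\gp$ has the
same support as that of $Z((1))=\Spec A$, and it lies on a smooth curve. It is therefore
$\Spec\F_2[u]/(u^4)$. On this fiber, $\psi_\ga$ is the identity for $\ga$ prime to $\gp$, and
$\psi_\gp$ is the squaring map, so that $\psi_\gp^2=\psi_\gp^3$. Hence $\psi_\ga$ depends only on
$\min(\ord_\gp\ga,2)$ there. So this scheme of length $4$ lies in the fiber of $X(\gp^2)$, while
$Z(\gp^2)$ has rank $3$.

\section{The index}
\label{sec:index}

Borger and de Smit also show that only primes dividing $\#U$ can divide the index of $B(\gf)$ in
$\tB(\gf)$ \cite[10.4, 11.12]{BdS}. In context (1), this is the equality
$R((n))=\Z[x]/(x^n-1)$ of~\cite{BdS08}. Although it is not part of theorem~\ref{thm:main}, it
too follows from proposition~\ref{pro:regular}, by a shortened form of their gluing argument. We
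return to the notation of section~\ref{sec:large}.

\begin{proposition}
If $\gp$ does not divide $\#U$, then $R_n=B_n$ for all $n\geq0$.
\end{proposition}
\begin{proof}
We can take $n_0=1$. The case $n=0$ follows from lemma~\ref{lem:basic}(1). For $n\geq1$, let
$I\subseteq R_n$ and $J\subseteq B_n$ consist of the functions that vanish on $S_{n-1}$. By
induction, $R_n=B_n+I$, and so it is enough to show $I=J$. Restriction to $T_n$ makes
$J\subseteq I$ into ideals of the regular ring $\sO(W_n)$. Let $x$ be a closed point of $W_n$,
and let $w$ be the valuation at $x$, normalized by $w(\pi)=1$. Since $\psi$ kills $I$, we have
$c^q\in\pi I$ for all $c\in I$. Therefore $w(I)\geq1/(q-1)$.

Now let $u$, $e$ and $F$ be as in the proof of proposition~\ref{pro:regular}. Since
$F\equiv u^{q-1}\bmod\pi$, equation~(\ref{eq:power}) shows that the local ring of $W_1$ at $x$
has ramification index $(q-1)/e$. Its uniformizer is $u$, and $\psi^{n-1}$ maps $W_n$ to $W_1$.
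Hence $w(\psi^{n-1}(u))=e/(q-1)$. At $x$, the ideal $J$ is generated by an equation $G$ for
$Z(\gG\gp^{n-1})$, and comparing divisors gives $G^e=\text{unit}\cdot u^{e-1}\psi^{n-1}(u)$. Thus
$$
w(J)=\frac1{q-1}+\frac{e-1}{e}\,w(u)<w(I)+w(u).
$$
Since $u$ is a uniformizer of $W_n$ at $x$, it follows that $I=J$ at $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
B.~Bhatt and P.~Scholze.
Prisms and prismatic cohomology.
\emph{Ann. of Math.} 196 (2022), 1135--1275.

\bibitem{BdS08}
J.~Borger and B.~de~Smit.
Galois theory and integral models of $\Lambda$-rings.
\emph{Bull. Lond. Math. Soc.} 40 (2008), 439--446. arXiv:0801.2352.

\bibitem{BdS}
J.~Borger and B.~de~Smit.
Explicit class field theory and the algebraic geometry of $\Lambda$-rings.
arXiv:1809.02295, 2018.

\bibitem{Coleman}
R.~Coleman.
Division values in local fields.
\emph{Invent. Math.} 53 (1979), 91--116.

\bibitem{CMR}
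A.~Connes, M.~Marcolli and N.~Ramachandran.
KMS states and complex multiplication.
\emph{Selecta Math.} 11 (2005), 325--347.

\bibitem{DR}
P.~Deligne and K.~Ribet.
Values of abelian $L$-functions at negative integers over totally real fields.
\emph{Invent. Math.} 59 (1980), 227--286.

\bibitem{Gurney}
L.~Gurney.
\emph{Elliptic curves with complex multiplication and $\Lambda$-structures.}
PhD thesis, Australian National University, 2015. arXiv:1710.08674.

\bibitem{Joyal}
A.~Joyal.
$\delta$-anneaux et vecteurs de Witt.
\emph{C. R. Math. Rep. Acad. Sci. Canada} 7 (1985), 177--182.

\bibitem{LT}
J.~Lubin and J.~Tate.
Formal complex multiplication in local fields.
\emph{Ann. of Math.} 81 (1965), 380--387.

\bibitem{Uramoto}
T.~Uramoto.
Semi-galois categories III: Witt vectors by deformations of modular functions.
arXiv:2007.13367, 2020.

\bibitem{Wintenberger}
J.-P.~Wintenberger.
Le corps des normes de certaines extensions infinies de corps locaux; applications.
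\emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 59--89.

\bibitem{Yalkinoglu}
B.~Yalkinoglu.
On arithmetic models and functoriality of Bost--Connes systems.
\emph{Invent. Math.} 191 (2013), 383--425.

\end{thebibliography}

\end{document}
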